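# A Short Proof of the Price of Anarchy in the Professional Networking Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Professional Networking Game of Dwork, Hays, Kleinberg and Raghavan, individuals pay to connect with others who may pass them spare job opportunities. Their main theorem gives nearly tight asymptotic bounds on the price of anarchy. We give a short, self-contained proof of it. Optimal welfare follows from a union bound. Worst-case equilibrium welfare follows from one observation: the individuals whose utility is below the target are covered by two small cliques. The argument needs no structure theorem for equilibria. It also improves the upper bound and gives explicit $O(1/n)$ error terms.

## 1 Introduction

A professional contact is useful because they may hear of a job they do not need. Each new connection they make, however, gives their existing contacts a smaller share of such jobs. People who network in their own interest ignore this effect, and so they may form too many connections.

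Dwork, Hays, Kleinberg and Raghavan [4] measure the resulting loss. When connections are costly, their Theorem 4.8 bounds the price of anarchy in terms of the largest degree $d$ of a regular equilibrium, up to two slack parameters $\delta_1,\delta_2\in[0,1]$.

Their proof first describes what equilibria look like. It bounds all degrees and then establishes *degree homophily*: almost everyone has degree within one of each of their neighbors. It next derives a sharper degree bound on the homophilous set, minimizes utility over the possible degrees by convexity, and compares the extremal degree with $d$. The optimum is computed by the AM–GM inequality. These steps use three calculus lemmas, on $(1-p/k)^k$, $(1-p/k)^{k-1}$ and $(1-p/(k+1))^k$.

**Our contributions.** We fix a target utility and ask only who can fall below it at equilibrium.

- Nobody of degree above $d$ can, since they would reach the target by keeping just $d$ neighbors.
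- Those of degree $d$ who fall below it form a clique, since any two would otherwise trade a neighbor for each other.
- Those of degree below $d$ who fall below it form a clique, since any two would otherwise connect.

Hence at most $2d$ individuals miss the target. This replaces the degree bounds, the homophily result and the convexity argument. A union bound replaces AM–GM, and the proof takes just one derivative.

The result is also stronger than the original, because the parameter $\delta_1$ is no longer needed. Section 3 gives the model and Section 4 the results. Complete proofs are in Appendices A and B, and they assume no result from [4].

## 2 Related work

Two lines of work are relevant. The first is strategic network formation, where Jackson and Wolinsky [5] introduced pairwise stability. In their co-author model, as here, efficient networks consist of pairs while stable networks can be much denser. The price of anarchy is due to Koutsoupias and Papadimitriou [6].

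The second concerns the passing of jobs through networks [1, 2]. Calvó-Armengol [1] studies a closely related formation game and shows that equilibria exist and can be only moderately asymmetric. Dwork, Hays, Hu, Immorlica and Perdomo [3] extend the game of [4] to two groups with link recommendations, and generalize the homophily result to that setting. We know of no earlier proof of the theorem considered here other than that of [4].

Three ingredients of our proof come from [4]:

- the use of a $d$-regular equilibrium for the lower bound;
- the fact that severing one connection at a time suffices (our Lemma A.1(a));
- the observation that individuals who would defect to one another must form a clique.

The third appears in their proof of homophily, and our degree-$d$ case is that argument applied at a single degree. What we add is to apply it to a set defined by *utility*, and to handle all larger degrees and all smaller degrees in one step each.

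## 3 The opportunity transfer model

We use the model of [4]. A network is a simple graph on $[n]$ with edge set $E$. Individual $i$ has neighborhood $N_i$ and degree $d_i$.

**Opportunities and utilities.** Fix $p,q>0$ with $p+q\le 1$, and a connection cost $\gamma\ge0$. Individuals independently receive zero, one or two opportunities, with probabilities $q$, $1-p-q$ and $p$. A second opportunity is passed to a uniformly random neighbor. Having at least one opportunity is worth 1, and each connection costs both endpoints $\gamma$. Expected utility is therefore

$$
u_i(E)=1-qP_i-\gamma d_i,\qquad\text{where } P_i:=\prod_{j\in N_i}\Big(1-\frac p{d_j}\Big).
$$

The *welfare* of a network is $\sum_i u_i(E)$.

**Notation.** Having a connection to $j$, rather than not having it, changes $u_i$ by the *value* of the connection minus $\gamma$. This value is

$$
\frac{qp}{d_j}\prod_{\ell\in N_i\setminus\{j\}}\Big(1-\frac p{d_\ell}\Big)\quad\text{if } j\in N_i,
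\qquad\qquad
\frac{qp\,P_i}{d_j+1}\quad\text{if } j\notin N_i .
$$

In a $k$-regular component, every existing connection has value

$$
v(k):=\frac{qp}{k}\Big(1-\frac pk\Big)^{k-1}.
$$

**Equilibrium concept.** An *equilibrium* is a defection-free pairwise Nash equilibrium as defined in [4], that is, a network satisfying two conditions.

**(E1)** There is no unconnected pair $i,j$, with sets $S_i\subseteq N_i$ and $S_j\subseteq N_j$, such that both

$$
u_i\big(E\cup\{ij\}\setminus\{i\ell:\ell\in S_i\}\big)>u_i(E)
\quad\text{and}\quad
u_j\big(E\cup\{ij\}\setminus\{j\ell:\ell\in S_j\}\big)>u_j(E).
$$

**(E2)** Nobody gains by severing one connection. Equivalently, every existing connection has value at least $\gamma$ to both endpoints.

Throughout, to *gain* means to gain strictly.

**Price of anarchy.** We write $\mathrm{PoA}$ for the maximum welfare of a network divided by the minimum welfare of an equilibrium. Asymptotic statements hold $p,q,\gamma$ fixed and let $n\to\infty$.

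## 4 Equilibrium and efficiency analysis

We begin with $\gamma=0$. The only work there is to compute the optimum, which we do for all $\gamma$ at once. We then turn to the main case, $\gamma>0$.

### 4.1 Frictionless network formation.

**Equilibrium networks.** All values are positive, so the complete graph is the only equilibrium when $\gamma=0$. Its average utility is $1-q\big(1-\frac p{n-1}\big)^{n-1}=1-qe^{-p}+o(1)$.

**Efficient networks.** Each member of a matched pair has utility

$$
M:=1-q(1-p)-\gamma .
$$

**Proposition 4.1.** *If $0\le\gamma\le qp$, the maximum welfare lies between $(n-1)M$ and $nM$. If $\gamma>qp$, the empty network maximizes welfare.*

The reason is that an individual passes an opportunity to someone who needs it with probability at most $qp$, however many connections they pay for. A matching attains this with one connection each.

**The price of anarchy.** Dividing gives $\mathrm{PoA}=\frac{1-q(1-p)}{1-qe^{-p}}+o(1)$ for $\gamma=0$, which is the formula of [4, Theorem 4.3].

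### 4.2 Costly network formation.

Suppose $0<\gamma\le qp$. Since $v(1)=qp$ and $v(k)\le qp/k$, there is a largest integer $d\ge1$ with $\gamma\le v(d)$. This is the $d$ of [4], and it satisfies

$$
v(d+1)<\gamma\le v(d). \tag{1}
$$

Define

$$
H:=1-q\Big(1-\frac pd\Big)^{d}-\gamma d,
\qquad
L:=1-q\Big(1-\frac p{d+1}\Big)^{d}-\gamma d .
$$

These are the utilities of an individual with $d$ neighbors, all of degree $d$ or all of degree $d+1$, respectively. As $\gamma d\le qp$, we have $H\ge L\ge 1-q-qp\ge p-qp>0$.

**Equilibrium networks.** The first proposition is the central step. It says that nearly everyone gets at least $L$.

**Proposition 4.2.** *In every equilibrium, at most $2d$ individuals have utility less than $L$.*

The second says that some equilibrium has average utility at most about $H$.

**Proposition 4.3.** *For every $n>2d$, there is an equilibrium with welfare at most $nH+d$.*

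The equilibrium is a $d$-regular graph, together with one small extra component when parity requires it.

**The price of anarchy.** The three propositions give the main result.

**Theorem 4.4.** *If $0<\gamma\le qp$ and $n>2d$, then*

$$
\frac{(n-1)M}{nH+d}\;\le\;\mathrm{PoA}\;\le\;\frac{nM}{(n-2d)L}.
$$

*In particular, $M/H-O(1/n)\le \mathrm{PoA}\le M/L+O(1/n)$. If $\gamma>qp$, then $\mathrm{PoA}=1$.*

To compare this with the original statement, let

$$
F(\delta_1,\delta_2):=\frac{1-q(1-p)-\gamma}{1-q\big(1-\frac{p}{d+\delta_1+\delta_2}\big)^{d+\delta_1}-\gamma(d+\delta_1)} .
$$

Theorem 4.8 of [4] asserts that, for $0<\gamma\le qp$, the price of anarchy lies between the minimum and maximum of $F$ on $[0,1]^2$, up to $o(1)$. It also asserts that the price of anarchy is 1 for $\gamma>qp$. Since $M/H=F(0,0)$ and $M/L=F(0,1)$, Theorem 4.4 implies that theorem in full and shows that one may take $\delta_1=0$.

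The improvement can be substantial. At $p=q=1/2$ and $\gamma=1/4$, the upper bound falls from $F(1,1)=36/11$ to $F(0,1)=4/3$.

## 5 Discussion and future directions

Degree homophily is of interest in its own right, but the price of anarchy does not depend on it. Avoiding it also reduces the number of exceptional individuals, from $(qp/\gamma)^2(1+qp/\gamma)$ in [4] to $2d\le 2qp/\gamma$.

We leave two questions open. The first is the exact asymptotic price of anarchy between $M/H$ and $M/L$. The second is whether counting low-utility individuals also simplifies the informed game of [4] or the two-group game of [3].

## A Technical lemmas

**Lemma A.1.**

*(a) Under (E2), nobody gains by severing any set of their connections.*

*(b) Whichever other neighbors $i$ keeps, $i$ gains from having a non-neighbor $j$ in place of a neighbor $\ell$ if and only if $d_j+1<d_\ell$.*

*Proof.* These moves do not change the degrees of the neighbors that $i$ keeps. For (a), sever the connections one at a time. Each step raises the values to $i$ of those remaining, so each has value at least $\gamma$ when it is severed. For (b), the only change in $u_i$ is that the factor $1-p/d_\ell$ of $P_i$ becomes $1-p/(d_j+1)$. ∎

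**Lemma A.2.** *For integers $m,r\ge k\ge1$, we have $\frac{qp}{m}\big(1-\frac pm\big)^{r-1}\le v(k)$. In particular, $v$ is nonincreasing.*

*Proof.* Lowering $r$ to $k$ can only increase the left side. The function $x(1-px)^{k-1}$ has derivative $(1-px)^{k-2}(1-kpx)\ge0$ on $[0,1/k]$, so it is no larger at $1/m$ than at $1/k$. ∎

## B Deferred proofs

*Proof of Proposition 4.1.* The union bound gives $1-P_i\le\sum_{j\in N_i}p/d_j$. Each $j$ lies in exactly $d_j$ neighborhoods, so

$$
\sum_i u_i\;\le\; n(1-q)+\sum_{j:\,d_j\ge1}(qp-\gamma d_j)\;\le\; n(1-q)+n\max\{qp-\gamma,\,0\}.
$$

If $\gamma>qp$, the empty network attains this bound. If $\gamma\le qp$, the bound equals $nM$, and a maximum matching has welfare at least $(n-1)M$. ∎

*Proof of Proposition 4.2.* Fix an equilibrium and call $i$ *poor* if $u_i<L$.

**Degree above $d$.** Let $d_i>d$, and let $m$ be the largest degree of a neighbor of $i$. If $m>d$, then by Lemma A.2 and (1), the value to $i$ of that connection is at most

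$$
\frac{qp}{m}\Big(1-\frac pm\Big)^{d_i-1}\le v(d+1)<\gamma,
$$

contradicting (E2). So every neighbor of $i$ has degree at most $d$, and keeping any $d$ of them would give $i$ utility at least $H$. By Lemma A.1(a), $u_i\ge H$, so $i$ is not poor.

**Degree $d$.** A poor individual of degree $d$ has a neighbor of degree at least $d+2$, by the definition of $L$. By Lemma A.1(b), they gain by replacing that neighbor with any non-neighbor of degree $d$. So by (E1), the poor individuals of degree $d$ form a clique. Each member has a neighbor outside the clique, so there are at most $d$ members.

**Degree below $d$.** If $d_i<d$ and $qpP_i/d\le\gamma$, then

$$
1-u_i\;\le\;\frac{\gamma d}{p}+\gamma(d-1)
\;=\;\frac{\gamma d}{p}\Big(1-\frac pd\Big)+\gamma d
\;\le\; q\Big(1-\frac pd\Big)^{d}+\gamma d\;=\;1-H,
$$

where the last inequality is $\gamma\le v(d)$. Hence a poor individual $i$ of degree below $d$ has $qpP_i/d>\gamma$, and so gains by connecting to any non-neighbor of degree below $d$. By (E1), these individuals form a clique. Their degrees are below $d$, so there are at most $d$ of them. ∎

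*Proof of Proposition 4.3.* We first give a criterion for (E1).

> $(\ast)$ Suppose (E2) holds and all degrees are at most $d+1$. If $i,j$ are unconnected, $d_j\ge d$ and $P_i\le\big(1-\frac p{d+1}\big)^d$, then $i$ does not gain by connecting to $j$, whatever set $S_i$ is severed.

If $S_i$ is empty, this holds because the new connection has value at most $v(d+1)<\gamma$. Otherwise pick $\ell\in S_i$. Since $d_j+1\ge d_\ell$, Lemma A.1(b) shows that the move is no better than just severing $S_i\setminus\{\ell\}$. That is not a gain, by Lemma A.1(a). This proves $(\ast)$.

We use the standard fact that a $d$-regular graph on $m>d$ vertices exists whenever $md$ is even. (Place the vertices on a circle, join those within distance $\lfloor d/2\rfloor$, and also join opposite vertices if $d$ is odd.)

**The case that $nd$ is even or $d>1$.** If $nd$ is even, take a $d$-regular graph. Otherwise take the disjoint union of a clique on $d$ vertices and a $d$-regular graph on $n-d$ vertices.

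Every component is $k$-regular for some $1\le k\le d$. Since $v(k)\ge v(d)\ge\gamma$, (E2) holds. Every individual $i$ has

$$
P_i=\Big(1-\frac pk\Big)^k\le e^{-p}\le\Big(1-\frac p{d+1}\Big)^d,
$$

where the last step uses $\big(1-\frac p{d+1}\big)^{-1}=1+\frac p{d+1-p}\le e^{p/d}$. Every unconnected pair includes an individual of degree $d$, so $(\ast)$ gives (E1).

All but at most $d$ individuals have utility $H$, and no utility exceeds 1. So the welfare is at most $nH+d$.

**The case that $n$ is odd and $d=1$.** Here $H=M$, so by Proposition 4.1 any equilibrium will do. In a path on three vertices, each connection has value $qp/2$ to its leaf and $qp(1-p)$ to the center.

If both values are at least $\gamma$, take one such path and match everyone else. Then (E2) holds, all degrees are 1 or 2, and every $P_i\le1-p/2$. So $(\ast)$ gives (E1).

Otherwise, leave one individual $z$ isolated and match everyone else. Again (E2) holds, and $(\ast)$ covers all pairs not involving $z$. A matched individual does not gain by replacing their partner with $z$, by Lemma A.1(b). Connecting to $z$ while keeping the partner would create the path, in which one of the two values is below $\gamma$. So (E1) holds. ∎

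*Proof of Theorem 4.4.* Suppose $0<\gamma\le qp$ and $n>2d$. Severing all connections gives utility $1-q$, so every equilibrium utility is positive by Lemma A.1(a). By Propositions 4.2 and 4.3, equilibria exist and their minimum welfare lies in $[(n-2d)L,\;nH+d]$. By Proposition 4.1, the maximum welfare lies in $[(n-1)M,\;nM]$. Dividing gives the stated bounds.

If $\gamma>qp$, every connection in every network has value at most $qp<\gamma$. The empty network is then the unique equilibrium, and it is optimal by Proposition 4.1. ∎
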